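# Probabilistic reconciliation of count forecasts in grouped structures

Claude

*Autonomous unpublished manuscript*

## Abstract

When base forecasts are Gaussian, the reconciled distribution is available in closed form for any set of aggregation constraints, and its covariance is that of MinT (minimum trace). When they are distributions of counts, the logarithmic score singles out reconciliation by conditioning. Little is known about the resulting distribution once aggregates overlap, as they do in grouped and cross-temporal structures.

This paper introduces a crossing index, which compares the forecast variance of an overlap with the product of the variances of the overlapping aggregates. For independent log-concave base forecasts with index below one, we prove that (a) every reconciled marginal distribution is log-concave; (b) the reconciled covariance matrix lies between two MinT covariance matrices; and (c) a Metropolis chain samples the reconciled distribution with relaxation time linear in the number of series. For Poisson bottom-level forecasts and sufficiently overdispersed aggregates, the two covariance bounds agree up to a relative error that does not grow with the number of series. If the index is only required to be bounded, sampling is NP-hard, even for Poisson forecasts. We verify the condition for a class of forecasts on the 42,840 series of the M5 retail structure.

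## 1 Introduction

Sales, hospital admissions and insurance claims are recorded as counts and are summed in several ways at once. A retailer adds sales over stores, over products and over days. The resulting aggregates are not nested: the sales of one product and the sales of one store overlap, and neither contains the other. Forecasts made separately for these series do not add up, and reconciliation adjusts them so that they do.

Point forecasts are usually reconciled by a projection, such as OLS (Hyndman et al., 2011) or MinT (Wickramasuriya et al., 2019). Panagiotelis et al. (2023) extended projections to predictive distributions. Wickramasuriya (2021) proved that, for a Gaussian base forecast, MinT is the projection with the smallest expected logarithmic score, and that it scores at least as well as OLS for each series. Conditioning a Gaussian base forecast on the constraints gives the same distribution (Corani et al., 2021). The Gaussian framework thus describes the shape of the reconciled forecast, its covariance and its computation, whatever the structure.

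Projections do not preserve counts, so Corani et al. (2024) and Zambon et al. (2024a) reconcile count forecasts by conditioning. The sampler of Zambon et al. (2024a) exploits a tree. In a grouped structure it treats the remaining constraints by ordinary importance sampling, which deteriorates as their number grows. Zambon et al. (2024b) found that conditioning can increase the variance of a count forecast, which never happens in the Gaussian case. For large hierarchies, Zambon et al. (2024c, 2026) developed mixed and top-down methods. We know of no general result on the shape, the covariance or the polynomial-time computation of the conditioned count forecast in grouped structures.

Related results exist for binary variables with quadratic interactions, which correspond to Bernoulli bottom-level forecasts and Gaussian aggregates. Barvinok (2021) approximated the normalizing constant in quasi-polynomial time under a sparsity condition. Eldan et al. (2022) proved fast mixing under a bound on the spectrum of the interaction. Mikulincer and Sohn (2025) allowed one large negative eigenvalue, which corresponds to one strong aggregate; see also Guo et al. (2026). Reconciliation involves thousands of strong aggregates, unbounded counts and non-quadratic interactions.

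We show that all three features of the Gaussian framework carry over to counts under one explicit condition. The reason is that the main cost of discreteness falls on the *intersections* of overlapping aggregates. In a fully crossed structure these intersections are themselves series with forecasts, and their forecasts absorb the cost. The resulting condition is local and does not involve the number of series. It is also unchanged by exponential tilting of the base forecasts, so their means may be arbitrarily incoherent.

The proofs build on three known tools:

- The discrete Bochner identity of Boudou et al. (2006). Kondratiev et al. (2013) used it to obtain a spectral gap when $1-e^{-\phi}$ is a positive definite kernel for a pair potential $\phi$. We use it to obtain a lattice version of the variance inequality of Brascamp and Lieb (1976).
- The expansion of a matrix over a family of intersecting sets, in the spirit of Lindström (1969).
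- The theory of Lorentzian polynomials (Brändén and Huh, 2020).

Section 2 gives the notation and defines the crossing index. Section 3 contains the main results. Section 4 shows that a condition of this kind is needed, Section 5 checks it for a retail structure, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Notation and definitions

Let $b\in\mathbb N_0^n$ be the vector of bottom-level counts. We identify each of the $m$ series with a nonempty set $A\subseteq\{1,\dots,n\}$, and write $y_A=\sum_{i\in A}b_i$ and $y=Sb$. The sets are distinct and include all singletons. We write $i$ for $\{i\}$ and call the other series *aggregates*. Each bottom-level series belongs to at most $L$ aggregates, where $L\ge1$.

Let $1_A$ be the indicator vector of $A$, and put $J_A=1_A1_A^\top$ and $e_i=1_{\{i\}}$. The vector $\nabla F(b)$ has entries $\nabla_iF(b)=F(b+e_i)-F(b)$. We write $X\preceq Y$ when $Y-X$ is positive semi-definite.

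The structure is *closed* if every nonempty intersection of two series is a series. Trees are closed. So is any structure obtained by fully crossing several trees, such as geography, products and nested time periods.

For a positive definite $m\times m$ matrix $W$, the MinT covariance matrix is
$$\Sigma(W)=S(S^\top W^{-1}S)^{-1}S^\top .$$
The Gauss–Markov theorem gives
$$h^\top(S^\top W^{-1}S)^{-1}h=\min\{x^\top Wx:\ S^\top x=h\}.\tag{1}$$
Hence $\Sigma(W)$ is increasing and concave in $W$, and $\Sigma(W)_{AA}\le W_{AA}$.

The base forecast of series $A$ is a positive, strictly log-concave probability mass function $q_A$ on $\mathbb N_0$. Base forecasts are independent, except in Proposition 3.

**Definition 2.1 (Local variance).** Put $q_A(-1)=0$, $v_A(0)=0$ and
$$v_A(k)=\left[1-\frac{q_A(k-2)\,q_A(k)}{q_A(k-1)^2}\right]^{-1},\qquad k\ge1.$$

Thus $v_A(1)=1$. Table 1 gives examples. The displaced Poisson distribution is the law of $X-\kappa$ given $X\ge\kappa$, where $X$ is Poisson with mean $\mu$. When $X\ge\kappa$ is very likely, its variance exceeds its mean by about $\kappa$.

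**Table 1.** Local variances of common count forecasts.

| Forecast | $q(k)$ proportional to | $v(k)$ for $k\ge2$ |
|---|---|---|
| Poisson | $\mu^k/k!$ | $k$ |
| Displaced Poisson | $\mu^k/(k+\kappa)!$ | $k+\kappa$ |
| Negative binomial, $r>1$ | $\binom{k+r-1}{k}p^k$ | $k(k+r-2)/(r-1)$ |
| Discrete Gaussian | $e^{-(k-\mu)^2/(2\sigma^2)}$ | $1/(1-e^{-1/\sigma^2})$ |

For each $b$, define
$$t_A=\frac1{v_A(y_A+2)}\in(0,1),\qquad \rho_A=\prod_{B\supsetneq A}(1-t_B),$$
and let $\rho_*=\inf_b\min_i\rho_i$. A *crossing* is a family $\mathcal M$ of at least two series that have a nonempty intersection $\cap\mathcal M$ and none of which contains another. Its members are necessarily aggregates. Write $t_{\mathcal M}=\prod_{A\in\mathcal M}t_A$ and
$$Q(b)=\sum_A t_A\rho_AJ_A,\qquad N(b)=\sum_{\text{crossings }\mathcal M}t_{\mathcal M}J_{\cap\mathcal M}.$$
The matrix $Q$ has the form $S^\top W^{-1}S$ with $W$ diagonal. We split it as $Q=Q_{\rm agg}+Q_{\rm bot}$ according to the type of series.

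**Definition 2.2 (Crossing index).** The crossing index $\eta\in[0,\infty]$ is the smallest number such that $N(b)\preceq\eta\,Q(b)$ for all $b$.

A tree has $\eta=0$. For a closed structure, comparing the coefficients of each $J_D$ gives the local bound
$$\eta\le\sup_b\max_D\ \frac1{t_D\rho_D}\sum_{\mathcal M:\ \cap\mathcal M=D}t_{\mathcal M}.\tag{2}$$
Apart from the factor $\rho_D$, a pair $A,B$ contributes $v_{A\cap B}/(v_Av_B)$ to this bound.

### 2.2 Scoring rule and reconciliation

The logarithmic score of a mass function $p$ is $\mathrm{LS}(p,y)=-\log p(y)$. Reconciliation by conditioning gives
$$\pi(b)=g(b)/Z,\qquad g(b)=\prod_Aq_A(y_A),\qquad Z=\sum_b g(b)\le1.$$
For every coherent outcome, $\pi$ improves on the score of the base forecast by exactly $-\log Z$. Any other coherent mass function is smaller than $\pi$ somewhere. Hence $\pi$ is the unique coherent forecast with the largest guaranteed improvement.

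Expectations are taken under $\pi$ unless stated otherwise. We write $\pi_A$ for the law of $y_A$, and $\pi^R$ for $\pi$ conditioned on the box $\{0,\dots,R\}^n$. Directly from the definitions, for all $i$ and $j$, including $i=j$,
$$\frac{g(b)\,g(b+e_i+e_j)}{g(b+e_i)\,g(b+e_j)}=\prod_{A\ni i,j}(1-t_A).\tag{3}$$

## 3 Probabilistic reconciliation of count forecasts

### 3.1 A variance inequality

Lemma 1 handles the overlaps. Lemma 2 turns its conclusion into a variance bound.

**Lemma 1.** Fix $b$, let $0\le t'_A\le t_A$ for every series, and put $\Gamma_{ij}=1-\prod_{A\ni i,j}(1-t'_A)$. If $\eta<\infty$, then
$$\Gamma\succeq\sum_At'_A\rho_AJ_A-\eta Q.$$

*Proof.* Expand the product over families of series, and group the families by their set $\mathcal M$ of minimal members. The other members range freely over the series $B$ that strictly contain a member of $\mathcal M$, which we denote by $B>\mathcal M$. They do not change the intersection. Therefore
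$$\Gamma=\sum_At'_A\prod_{B\supsetneq A}(1-t'_B)\,J_A-\sum_{\text{crossings }\mathcal M}(-1)^{|\mathcal M|}\,t'_{\mathcal M}\prod_{B>\mathcal M}(1-t'_B)\,J_{\cap\mathcal M}.\tag{4}$$
The coefficients of the first sum are at least $t'_A\rho_A$. Those of the second are at most $t_{\mathcal M}$ in absolute value. Every $J$ is positive semi-definite, so the second sum lies between $-N$ and $N$, and $N\preceq\eta Q$. ∎

**Lemma 2.** Let $g$ be any positive summable function on $\mathbb N_0^n$, and let $\pi\propto g$. Choose functions $d_i$ with $d_i(0)=0$ and $d_i(k)>0$ for $k\ge1$. Put
$$r_i(b)=d_i(b_i+1)\frac{g(b+e_i)}{g(b)},\qquad \Delta_i=d_i(b_i+1)-d_i(b_i),$$
$$H_{ij}(b)=1-\frac{r_j(b+e_i)}{r_j(b)}+\mathbf 1\{i=j\}\frac{\Delta_i}{r_i(b)}.$$
If $H(b)\succeq\tilde H(b)\succ0$ for all $b$, then every function $F$ satisfies
$$\operatorname{Var}F\le \mathrm E\big[\nabla F^\top\tilde H^{-1}\nabla F\big],$$
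both under $\pi$ and under each $\pi^R$.

*Proof.* We first work under $\pi^R$. Let $\bar r_i=r_i\mathbf 1\{b_i<R\}$ and $r_{ij}(b)=\bar r_i(b)\bar r_j(b+e_i)$. Then $r_{ij}=r_{ji}$. Shifting the summation gives, for any $\varphi$,
$$\mathrm E[d_i(b_i)\varphi(b-e_i)]=\mathrm E[\bar r_i(b)\varphi(b)].\tag{5}$$
For a function $f$ on the box, extended arbitrarily outside it, put $a_i=\nabla_if$, $c_{ij}=\nabla_i\nabla_jf$ and
$$U(b)=\sum_i\bar r_i(b)a_i(b),\qquad V(b)=\sum_id_i(b_i)a_i(b-e_i).$$
The map $f\mapsto U-V$ generates an irreducible chain on the box that is reversible for $\pi^R$. We can therefore choose $f$ with $V-U=F-\mathrm EF$. With $u_i=\bar r_ia_i$, Eq. (5) gives
$$\operatorname{Var}F=\mathrm E[F(V-U)]=\mathrm E[u^\top\nabla F].\tag{6}$$

Next we compute $\operatorname{Var}F=\mathrm E(U-V)^2$. By Eq. (5),
$$\mathrm E[UV]=\sum_j\mathrm E[\bar r_ja_jU(b+e_j)]=\sum_{i,j}\mathrm E[r_{ij}a_j(a_i+c_{ij})].$$
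Also $V(b+e_j)=\sum_id_i(b_i)a_i(b+e_j-e_i)+\Delta_ja_j(b)$. Applying Eq. (5) twice gives
$$\mathrm E[V^2]=\sum_j\mathrm E[\bar r_ja_jV(b+e_j)]=\sum_{i,j}\mathrm E[r_{ij}(a_i+c_{ij})(a_j+c_{ij})]+\sum_i\mathrm E[\bar r_i\Delta_ia_i^2].$$
The terms linear in $c_{ij}$ cancel by symmetry, so
$$\operatorname{Var}F=\sum_{i,j}\mathrm E[r_{ij}c_{ij}^2]+\sum_{i,j}\mathrm E[(\bar r_i\bar r_j-r_{ij})a_ia_j]+\sum_i\mathrm E[\bar r_i\Delta_ia_i^2].$$
For $i\ne j$ we have $r_{ij}=\bar r_i\bar r_j\,r_j(b+e_i)/r_j(b)$, and for $i=j$ the left side is at most the right side. Dropping the first sum leaves
$$\operatorname{Var}F\ge\mathrm E[u^\top Hu]\ge\mathrm E[u^\top\tilde Hu].$$
The Cauchy–Schwarz inequality in Eq. (6) now proves the claim for $\pi^R$. For $\pi$, write the variance as half the mean squared difference of two independent copies, and let $R\to\infty$ using monotone convergence. ∎

We return to the reconciled forecast and define
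$$\omega_i(b)=v_i(b_i+1)\frac{g(b+e_i)}{g(b)}.$$
Shifting the summation shows that $\mathrm E\,\omega_i=\mathrm E\,v_i(b_i)$.

**Proposition 1.** Let $\eta\le\varepsilon<1$ and
$$H_\varepsilon=(1-\eta)Q_{\rm agg}+(\varepsilon-\eta)Q_{\rm bot}+(1-\varepsilon)\operatorname{diag}(1/\omega_i).$$
Then $\operatorname{Var}F\le\mathrm E[\nabla F^\top H_\varepsilon^{-1}\nabla F]$ under $\pi$ and under each $\pi^R$.

*Proof.* In Lemma 2 take $d_i(k)=[q_i(k-1)/q_i(k)]^{1-\varepsilon}$, so that
$$d_i(k)/d_i(k+1)=[1-1/v_i(k+1)]^{1-\varepsilon}.$$
We use the inequality $1-(1-t)^a\ge at$ for $t\in[0,1]$ and $a\in(0,1]$. It gives $\Delta_i/r_i\ge(1-\varepsilon)/\omega_i$.

By Eq. (3), the matrix with entries $1-r_j(b+e_i)/r_j(b)$ is the matrix $\Gamma$ of Lemma 1 with $t'_A=t_A$ for aggregates and $t'_i=1-(1-t_i)^\varepsilon\in[\varepsilon t_i,t_i]$. Thus $\Gamma\succeq Q_{\rm agg}+\varepsilon Q_{\rm bot}-\eta Q$, and $H\succeq H_\varepsilon$. ∎

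### 3.2 Shape, covariance and computation

In the Gaussian framework, each reconciled marginal density is the base density times a log-concave factor. The first theorem is the corresponding statement for counts. For trees it follows from the closure of log-concave sequences under products and convolutions, an argument that is not available when aggregates cross.

**Theorem 1.** Let $\eta<1$. For every series $A$, the sequence $\pi_A(k)/q_A(k)^{1-\eta}$ is log-concave. In particular, $\pi_A$ is log-concave and unimodal. Moreover,
$$\operatorname{Var}(y_A)\le\frac{\mathrm E\,v_A(y_A)}{1-\eta}.$$

*Proof.* A homogeneous polynomial $\sum_\alpha c_\alpha z^\alpha$ of degree $R$ is called *denormalized Lorentzian* (DL) if $\sum_\alpha c_\alpha z^\alpha/\alpha!$ is Lorentzian. We use four facts from Brändén and Huh (2020, Section 2 and Corollary 3.8).

1. A polynomial with all coefficients positive is DL if, for every $|\alpha|=R-2$, the matrix $(c_{\alpha+e_i+e_j})_{i,j}$ has at most one positive eigenvalue.
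2. A bivariate polynomial with positive coefficients is DL if and only if its coefficients are log-concave.
3. A product of DL polynomials is DL.
4. The coefficient of a power of one variable in a DL polynomial is DL. This holds because differentiation and setting a variable to zero preserve the Lorentzian property.

It follows that identifying two variables preserves the DL property, as observed by Brändén et al. (2023). Indeed, $f(x,x,\dots)$ is the coefficient of $w^R$ in $f(x,w,\dots)\sum_{k=0}^Rx^kw^{R-k}$.

Let $g'(b)=g(b)/q_A(y_A)^{1-\eta}$. It satisfies Eq. (3) with $t_A$ replaced by $t'_A=1-(1-t_A)^\eta\in[\eta t_A,t_A]$, and all other $t_B$ unchanged. Lemma 1 shows that the corresponding $\Gamma$ is positive semi-definite.

Put $e_0=0$ and consider the matrix $(g'(b+e_i+e_j))_{i,j=0}^n$. The Schur complement of its $(0,0)$ entry has entries $-g'(b+e_i)\Gamma_{ij}\,g'(b+e_j)/g'(b)$, so it is negative semi-definite. The matrix therefore has exactly one positive eigenvalue. By Fact 1,
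$$\sum_{|b|\le R}g'(b)\,z_0^{R-|b|}z_1^{b_1}\cdots z_n^{b_n}$$
is DL, where $|b|=\sum_ib_i$. Identify the variables indexed by $A$ with each other, and all remaining variables with $z_0$. By Fact 2, the sequence $k\mapsto\sum_{|b|\le R,\ y_A=k}g'(b)$ is log-concave. Letting $R\to\infty$ proves the first claim.

For the variance, apply Lemma 2 in dimension one to $\pi_A$, with $d(k)=[q_A(k-1)/q_A(k)]^{1-\eta}$. The first claim says that $r$ is nonincreasing. As in Proposition 1,
$$H(k)\ge\frac{\Delta}{r(k)}\ge\frac{(1-\eta)\,\pi_A(k)}{v_A(k+1)\,\pi_A(k+1)}.$$
Taking $F(k)=k$ completes the proof. ∎

For a Poisson base forecast, the reconciled variance is thus at most $(1-\eta)^{-1}$ times the reconciled mean. Up to this factor, the variance can rise only because the mean has risen.

The next theorem bounds the whole covariance matrix. Define diagonal matrices $W^+$ and $W^-$ by
$$W^+_{ii}=\mathrm E\,\omega_i,\qquad W^+_{AA}=\mathrm E\Big[\frac{v_A(y_A+2)}{\rho_A}\Big],$$
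$$\frac1{W^-_{ii}}=\mathrm E\Big[\frac1{\omega_i}\Big],\qquad \frac1{W^-_{AA}}=\mathrm E\Big[\frac1{(v_A(y_A+2)-1)\rho_A}\Big],$$
for bottom-level series $i$ and aggregates $A$. When the aggregates have large local variances, these are essentially arithmetic and harmonic means of the same quantities.

**Theorem 2.** Let $\eta<1$ and $\rho_*>0$, and suppose that these four expectations are finite. Then
$$\frac{\Sigma(W^-)}{1+\eta/\rho_*}\ \preceq\ \operatorname{Cov}(y)\ \preceq\ \frac{\Sigma(W^+)}{1-\eta}.$$

*Proof.* We have $H_\eta=(1-\eta)S^\top W(b)^{-1}S$, where $W(b)$ is diagonal with entries $\omega_i$ and $1/(t_A\rho_A)$. Its mean is $W^+$. Proposition 1 with $F(b)=h^\top b$, followed by the concavity in Eq. (1), gives the upper bound.

For the lower bound, put $\xi_i=1-g(b-e_i)/g(b)$, with $g=0$ outside $\mathbb N_0^n$. Shifting the summation gives $\mathrm E\xi=0$ and $\mathrm E[\xi b^\top]=-I_n$. By the Cauchy–Schwarz inequality,
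$$\operatorname{Cov}(b)\succeq(\mathrm E[\xi\xi^\top])^{-1}.$$

Let $M_{ij}=\prod(1-t_A)$, where the product runs over the aggregates containing $i$ and $j$. For $i\ne j$, a shift and Eq. (3) give $\mathrm E[\xi_i\xi_j]=\mathrm E[1/M_{ij}]-1$. On the diagonal,
$$\mathrm E[\xi_i^2]+1=\sum_b\frac{\pi(b)^2}{\pi(b+e_i)}=\mathrm E\Big[\frac1{\omega_i}\Big]+\sum_b\frac{\pi(b)^2}{\pi(b+e_i)}\Big(1-\frac1{v_i(b_i+1)}\Big).$$
The terms with $b_i=0$ vanish in the last sum. Replacing $b$ by $b+e_i$ and using Eq. (3) shows that it equals $\mathrm E[1/M_{ii}]$. The same shift, applied to the terms with $b_i\ge1$ in $\mathrm E[1/\omega_i]$, gives
$$\mathrm E[1/\omega_i]\ge\mathrm E\Big[\frac{t_i}{(1-t_i)\rho_i}\Big]\ge\mathrm E[t_i\rho_i].$$
For aggregates, $1/W^-_{AA}\ge\mathrm E[t_A\rho_A]$ by definition. Hence $\mathrm EQ\preceq S^\top(W^-)^{-1}S$.

Now write $1/(1-t_A)=1+t_A/(1-t_A)$ and expand as in Eq. (4):
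$$\Big(\frac1{M_{ij}}-1\Big)_{i,j}=\sum_{\text{aggregates }A}\frac{t_A\,J_A}{(1-t_A)\rho_A}+\sum_{\text{crossings }\mathcal M}\frac{t_{\mathcal M}\,J_{\cap\mathcal M}}{\prod_{B\in\mathcal M\text{ or }B>\mathcal M}(1-t_B)}.\tag{7}$$
The aggregates in each denominator share a bottom-level series, so each denominator is at least $\rho_*$. The last sum is therefore at most $(\eta/\rho_*)Q$. Since $t_A/(1-t_A)=1/(v_A(y_A+2)-1)$,
$$\mathrm E[\xi\xi^\top]\preceq S^\top(W^-)^{-1}S+\frac{\eta}{\rho_*}\,\mathrm EQ\preceq\Big(1+\frac{\eta}{\rho_*}\Big)S^\top(W^-)^{-1}S.\qquad∎$$

To sample the reconciled forecast, consider the following Metropolis chain on $\{0,\dots,R\}^n$. Choose $i$ uniformly. Propose $b'=b+e_i$ or $b'=b-e_i$ with probability $1/4$ each, and otherwise stay. Accept a proposal inside the box with probability $\min\{1,g(b')/g(b)\}$. A step involves at most $L+1$ base forecasts.

**Theorem 3.** Let $\eta<1$ and $v_*=\max\{v_i(k):i\le n,\ k\le R+1\}$. The spectral gap of the chain is at least
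$$\gamma=\frac{(1-\eta)\rho_*}{8nv_*}.$$
If $p_T$ is its law after $T$ steps from $b^0$, then
$$\|p_T-\pi^R\|_{\rm TV}\le\frac{e^{-\gamma T}}{2\sqrt{g(b^0)}},\qquad\Big|\frac{p_T(b)}{\pi^R(b)}-1\Big|\le\frac{e^{-\gamma T}}{\sqrt{g(b^0)g(b)}}$$
for every $b$ in the box.

*Proof.* We may assume $\rho_*>0$. Extend a function $F$ from the box by capping each coordinate at $R$, so that $\nabla_iF=0$ when $b_i=R$. With $\varepsilon=(1+\eta)/2$,
$$H_\varepsilon\succeq\tfrac12(1-\eta)\operatorname{diag}(t_i\rho_i+1/\omega_i).$$
For $b_i<R$ we have $t_i\rho_i+1/\omega_i\ge(\rho_*/v_*)[1+g(b)/g(b+e_i)]$. Proposition 1 gives
$$\operatorname{Var}_{\pi^R}F\le\frac{2v_*}{(1-\eta)\rho_*}\sum_i\sum_b\min\{\pi^R(b),\pi^R(b+e_i)\}(\nabla_iF(b))^2.$$
The double sum is $4n$ times the Dirichlet form of the chain, which proves the bound on the gap. The other two inequalities are the usual spectral bounds for a lazy reversible chain (Levin and Peres, 2017, Chapter 12), combined with $\pi^R\ge g$ on the box. ∎

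The second inequality says that $p_T$ attains the logarithmic score of $\pi^R$ outcome by outcome.

The truncation costs little. A log-concave count $X$ satisfies $\Pr(X\ge jk)\le\Pr(X\ge k)^j$. By Theorem 1 and Markov's inequality, the choice $R=\lceil2\max_i\mathrm Eb_i\rceil\lceil\log_2(n/\epsilon)\rceil$ therefore gives $\|\pi-\pi^R\|_{\rm TV}\le\epsilon$.

### 3.3 Recovering the Gaussian framework

In a closed structure, the crossing index is small whenever uncertainty grows with aggregation and the aggregates are not too sharply forecast.

**Proposition 2.** Let the structure be closed and let $\kappa\ge2L^2$. Suppose that, for all $b$, we have $t_A\le t_D$ whenever $D\subset A$, and $t_A\le1/\kappa$ for every aggregate. Then
$$\eta\le L^2/\kappa\le\tfrac12,\qquad\rho_*\ge1-L/\kappa\ge\tfrac12.$$

*Proof.* The bound on $\rho_*$ is immediate. If $L=1$ there are no crossings, so let $L\ge2$ and hence $L/\kappa\le1/4$. At most $\binom Lj$ crossings of size $j$ have intersection $D$, and each has $t_{\mathcal M}\le t_D\kappa^{1-j}$. By Eq. (2),
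$$\eta\le\frac{\kappa(e^{L/\kappa}-1-L/\kappa)}{1-L/\kappa}\le\frac{L^2}{2\kappa}\cdot\frac{e^{1/4}}{3/4}\le\frac{L^2}{\kappa}.\qquad∎$$

For forecasts of Poisson type, the two sides of Theorem 2 then nearly coincide.

**Theorem 4.** There are absolute constants $C$ and $\delta_0>0$ such that the following holds. Let the structure be closed and let $q_A(k)\propto\mu_A^k/(k+\kappa_A)!$, with arbitrary $\mu_A>0$. Suppose that $\kappa_i=0$ at the bottom level, $\kappa_A\ge\kappa$ for aggregates, and $\kappa_D\le\kappa_A$ whenever $D\subset A$. Put $w_A=\mathrm Ey_A+\kappa_A$ and $W=\operatorname{diag}(w_A)$. If $\delta=L^2/\kappa\le\delta_0$, then:

(a) $(1-C\delta)\,\Sigma(W)\preceq\operatorname{Cov}(y)\preceq(1+C\delta)\,\Sigma(W)$.

(b) $\big|\sum_{A\ni i}\log(w_A/\mu_A)\big|\le C\delta$ for every $i$.

(c) Consider any sequence of such problems, and of series $A$, with $\delta\to0$ and $\sigma^2=\Sigma(W)_{AA}\to\infty$. For each fixed $c$,
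$$\sup_{|k-\mathrm Ey_A|\le c\sigma}\big|\mathrm{LS}(\pi_A,k)-\mathrm{LS}(\mathcal N(\mathrm Ey_A,\sigma^2),k)\big|\to0.$$

Part (b) is the counterpart of the MinT normal equations $S^\top W^{-1}(\tilde y-\hat y)=0$. None of the three parts restricts the number of series.

*Proof.* The constant $C$ may change from line to line. Here $t_A=1/(y_A+\kappa_A+2)$, so Proposition 2 gives $\eta\le\delta$ and $\rho_*\ge1-\delta\ge1/2$. All moments of $b$ are finite.

(a) We have $W^+_{ii}=\mathrm Eb_i=w_i$ and $W^+_{AA}\le(w_A+2)/\rho_*\le(1+C\delta)w_A$. Theorem 2 gives the upper bound. In particular, $\operatorname{Var}(y_A)\le Cw_A$.

For the lower bound it suffices to show $W^-\succeq(1-C\delta)W$. For an aggregate, let $Z_A=y_A+\kappa_A+1$, which is at least $\kappa$ and has mean $w_A+1$. Then
$$\mathrm E[Z_A]\,\mathrm E[1/Z_A]=1+\mathrm E\Big[\frac{(Z_A-\mathrm EZ_A)^2}{Z_A\,\mathrm EZ_A}\Big]\le1+\frac C\kappa.\tag{8}$$
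Hence $W^-_{AA}\ge\rho_*/\mathrm E[1/Z_A]\ge(1-C\delta)w_A$.

At the bottom level, $\omega_i=\mu_i\prod(\mu_A/Z_A)$, where the product runs over the aggregates containing $i$. Thus $\omega_i(b+e_j)=M_{ij}\,\omega_i(b)$, and
$$\nabla(\omega_i^{\pm1})=\omega_i^{\pm1}x^\pm,\qquad x^\pm_j=M_{ij}^{\pm1}-1.$$
By Eqs. (4) and (7), each of $x^+$ and $x^-$ has the form $\sum c_A1_A+Xe_i$. The sum runs over the aggregates containing $i$, with $|c_A|\le2t_A$, and $X$ is symmetric with $-2\eta Q\preceq X\preceq2\eta Q$.

Measure vectors in the norm $(x^\top Q^{-1}x)^{1/2}$. By Eq. (1), the first part has squared norm at most $\sum c_A^2/(t_A\rho_A)\le8L/\kappa$. The second has squared norm at most $4\eta^2Q_{ii}\le4\eta^2$. Therefore $(x^\pm)^\top Q^{-1}x^\pm\le C\delta$.

For $\varepsilon=(1+\eta)/2$ we have $H_\varepsilon\succeq(1-\eta)Q/2$. Proposition 1 then gives $\operatorname{Var}(\omega_i^{\pm1})\le C\delta\,\mathrm E[\omega_i^{\pm2}]$. For small $\delta_0$ this implies $\operatorname{Var}(\omega_i^{\pm1})\le C\delta(\mathrm E\,\omega_i^{\pm1})^2$. Consequently,
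$$\mathrm E[\omega_i]\,\mathrm E[1/\omega_i]-1=-\operatorname{Cov}(\omega_i,1/\omega_i)\le C\delta\,\mathrm E[\omega_i]\,\mathrm E[1/\omega_i],$$
and so
$$\mathrm E[\omega_i]\,\mathrm E[1/\omega_i]\le1+C\delta.\tag{9}$$
This gives $W^-_{ii}\ge(1-C\delta)w_i$ and proves (a).

(b) A positive variable $X$ satisfies $-\log\mathrm E[1/X]\le\mathrm E\log X\le\log\mathrm EX$. By Eqs. (8) and (9),
$$\mathrm E\log Z_A=\log w_A+O(1/\kappa),\qquad\mathrm E\log\omega_i=\log w_i+O(\delta).$$
Now take the expected logarithm of the product formula for $\omega_i$.

(c) Tilting $\pi$ by $e^{sy_A}$ replaces $\mu_A$ by $\mu_Ae^s$, so (a) and (b) hold for every $s$. Let $w_D(s)$ be the tilted weights and $\sigma_s^2$ the tilted variance of $y_A$. For an aggregate $D$,
$$|w_D'(s)|=|\operatorname{Cov}_s(y_D,y_A)|\le C\sigma_s\sqrt{w_D(s)}.$$

Fix $a>0$. Consider the largest interval around zero on which $|s|\le a/\sigma_0$ and $\sigma_s\le2\sigma_0$. Since $w_D\ge\kappa$, each aggregate $\log w_D(s)$ changes by $O(a/\sqrt\kappa)$ on this interval. By (b), each $\log w_i(s)$ changes by $O(a/\sigma_0+a\sqrt\delta+\delta)$. Both bounds tend to zero, so (a) gives $\sigma_s/\sigma_0\to1$ uniformly on the interval. By continuity, the interval is eventually all of $[-a/\sigma_0,a/\sigma_0]$.

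As $\sigma_s^2$ is the second derivative of the cumulant generating function of $y_A$, and $\sigma_0/\sigma\to1$, the variable $(y_A-\mathrm Ey_A)/\sigma$ is asymptotically standard normal. By Theorem 1, $\pi_A$ is log-concave. For log-concave sequences with diverging variance, asymptotic normality implies the local limit theorem (Bender, 1973, Lemma 2). Thus $\sigma\pi_A(k)$ is uniformly within $o(1)$ of the standard normal density at $(k-\mathrm Ey_A)/\sigma$. Taking logarithms proves (c). ∎

The same mechanism applies to correlated forecasts. The next result treats the Gaussian base forecast with a full covariance matrix, restricted to the integers.

**Proposition 3.** Let the structure be closed, and let
$$\pi(b)\propto\exp\{-\tfrac12(Sb-\hat y)^\top W^{-1}(Sb-\hat y)\},\qquad b\in\mathbb Z^n.$$
Suppose that $\Lambda\preceq W\preceq\chi\Lambda$ for a diagonal matrix $\Lambda$ with $\kappa\le\Lambda_{DD}\le\Lambda_{AA}$ whenever $D\subseteq A$. Put $\beta=(L+1)^2/\kappa$. If $\beta\chi<1$, then for every $\hat y$,
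$$\frac{\Sigma(W)}{1+\beta\chi}\preceq\operatorname{Cov}(y)\preceq\frac{\Sigma(W)}{1-\beta\chi}.$$

*Proof.* Let $P=S^\top W^{-1}S$ and $B=\sum_AJ_A/\Lambda_{AA}$, so that $P\preceq B\preceq\chi P$. Write $\circ$ for the entrywise product. We have $J_A\circ J_{A'}=J_{A\cap A'}$, and at most $(L+1)^2$ ordered pairs have a given nonempty intersection. Hence $B\circ B\preceq\beta B$.

The Schur product theorem then gives $0\preceq P^{\circ j}\preceq B^{\circ j}\preceq\beta^{j-1}B$ for $j\ge2$. Summing the exponential series,
$$(1-e^{-P_{ij}})_{i,j}\succeq(1-\beta\chi)P,\qquad(e^{P_{ij}}-1)_{i,j}\preceq(1+\beta\chi)P.$$

For the upper bound, translate the box $\{-R,\dots,R\}^n$ into $\mathbb N_0^n$ and apply Lemma 2 with $d_i(k)=\mathbf 1\{k\ge1\}$. Then $H\succeq(1-e^{-P_{ij}})_{i,j}$. Take $F$ linear and let $R\to\infty$. For the lower bound, define $\xi$ on $\mathbb Z^n$ as in Theorem 2. There is now no boundary term, and $\mathrm E[\xi_i\xi_j]=e^{P_{ij}}-1$ for all $i$ and $j$. ∎

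## 4 Limits of the crossing condition

The bound $\eta<1$ in Theorem 3 cannot be replaced by an arbitrary constant, whatever the algorithm. In particular, log-concavity and closedness alone are not enough.

**Proposition 4.** There is a constant $C$ for which the following holds unless $\mathrm{NP}=\mathrm{RP}$. No polynomial-time algorithm samples $\pi$ within total variation distance $1/4$ for all closed structures with Poisson base forecasts in which $L$, $\eta$, $1/\rho_*$ and all the means are at most $C$.

*Proof.* For some $\epsilon>0$, it is NP-hard to approximate the largest independent set of a cubic graph within a factor $1-\epsilon$ (Alimonti and Kann, 2000). Let the graph have $\nu$ vertices and independence number $\alpha\ge\nu/4$. Put $T=\lceil24/\epsilon\rceil$ and build the following structure.

- Each vertex is a bottom-level series with mean $2^T$.
- Each edge $e=\{i,j\}$ has $T$ auxiliary bottom-level series, each with mean $1/T$.
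- The aggregates are the edges $\{i,j\}$ and the triples formed by an edge and one of its auxiliary series. All have mean one.

The structure is closed, with $L=3(T+1)$. For Poisson forecasts, $t_A\le t_D\le1/2$ whenever $D\subset A$. Hence $\rho_*\ge2^{-L}$ and, by Eq. (2), $\eta\le4^L$.

Summing out the auxiliary series leaves the vertex counts $b$ with weight
$$\prod_i\frac{2^{Tb_i}}{b_i!}\prod_e\frac{\psi(y_e)^T}{(y_e!)^{T+1}},\qquad\psi(y)=\sum_{k\ge0}\frac{T^{-k}\,y!}{k!\,(y+k)!}\in[1,e^{1/T}].$$

Let $u(b)=\sum_e\max\{y_e-1,0\}$. While some edge has $y_e\ge2$, remove one unit from one of its endpoints. Each removal lowers $u$, so the process ends at an independent set $I(b)$ with $|I(b)|\ge|b|-u(b)$. Since $y!\ge2^{\max\{y-1,0\}}$, the weight of $b$ is at most $2^{T|I(b)|}e^{3\nu/2}/\prod_ib_i!$. A largest independent set has weight at least $2^{T\alpha}$. Therefore
$$\pi\{|I(b)|\le(1-\epsilon)\alpha\}\le2^{-T\epsilon\nu/4}e^{5\nu/2}\le e^{-\nu}.$$
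The supposed sampler would find an independent set larger than $(1-\epsilon)\alpha$ with probability above $2/3$. ∎

## 5 Application

The M5 retail structure (Makridakis et al., 2022) crosses three geographical levels (store, state, total) with four product levels (item, department, category, total). It is closed, with $n=30{,}490$ and $m=42{,}840$. Many of its aggregates are themselves small counts, namely the sales of one item in a state or overall. We therefore use Eq. (2) directly.

Give every single-item series a Poisson forecast with an arbitrary mean. Give the series at the other nine levels displaced Poisson forecasts with arbitrary $\mu_A$, and with $\kappa_A\ge\kappa$ nondecreasing under inclusion.

The series containing a given series $D$ form a grid of size at most $3\times4$. At most six crossings of size two and three of size three have intersection $D$, and none is larger. At most one member of a crossing is a single-item series, so $t_{\mathcal M}\le t_D\kappa^{1-|\mathcal M|}$. Also $\rho_*\ge\frac14(1-9/\kappa)$. Hence
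$$\eta\le\frac{4(6/\kappa+3/\kappa^2)}{1-9/\kappa}.$$

For $\kappa=60$ this gives $\eta<1/2$ and $\rho_*>1/5$. Roughly, it is enough that each forecast for a department or a larger group has a variance exceeding its mean by 60.

Every reconciled marginal is then unimodal, with variance at most $2(\mathrm Ey_A+\kappa_A)$. The reconciled covariance matrix is at most $2\Sigma(W^+)$. The relaxation time of the Metropolis chain is at most $80(R+1)$ sweeps of $n$ steps. These constants stay the same if the number of stores or items is increased.

## 6 Conclusion

We have extended the Gaussian framework for probabilistic reconciliation to counts with overlapping aggregates. When the crossing index is below one, the forecast that is optimal for the logarithmic score has log-concave marginals and a covariance matrix bounded on both sides by MinT, and it can be sampled efficiently. For forecasts of Poisson type with sufficiently dispersed aggregates, the MinT covariance is accurate uniformly in the size of the structure. The Gaussian logarithmic score is then asymptotically correct for every series of large variance. The results also give a reason to forecast all the series of a crossed structure, because the forecasts of the intersections keep the index small.

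The condition $\eta<1$ is sufficient, and Proposition 4 shows only that it cannot be relaxed beyond a constant factor. We have not treated forecasts that fail to be log-concave, such as heavily zero-inflated ones. Dependence between base forecasts is covered only in the setting of Proposition 3. All results concern the reconciled distribution for given base forecasts, and we have not evaluated them on data.
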